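\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\m}{\operatorname{m}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Moser type inequalities in Gauss space]{Threshold, exact growth and extremals for Moser type inequalities in Gauss space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximization problem for the Gaussian Moser inequality is known to have a solution when the exponent $\beta$ in the gradient constraint is at most $2$. We settle the problem for every $\beta>0$. For $\beta>2$ we identify the threshold for the constraint, and show that the supremum is attained below it and is infinite at and above it. We also characterize, for every $\beta$, the increasing factors by which the integrand can be multiplied. For $\beta<2$ the largest such factor is a power. It destroys compactness, and yet a maximizer still exists.
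\end{abstract}

\maketitle

\section{Introduction and main results}

Moser's inequality \cite{Mos} gives the optimal constant in the exponential integrability of functions in the unit ball of $W^{1,n}_0(\Omega)$. Its supremum is attained in spite of a lack of compactness. This was proved by Carleson and Chang \cite{CC} for balls, and by Flucher \cite{Flu} and Lin \cite{Lin} for general domains. Lower order perturbations of the integrand can destroy attainment \cite{Thi}.

We study the corresponding problem for the standard Gauss measure $\gamma_n$ on $\R^n$. Given $\beta>0$, let $A$ be the convex envelope of $e^{t^\beta}$ on $[0,\infty)$, so that $A(t)=e^{t^\beta}$ if $\beta\ge1$, and set
\[
\kappa_\beta=\frac1{\sqrt2}+\frac{\sqrt2}\beta,\qquad \Lambda(s)=(\kappa_\beta s)^{\frac{2\beta}{2+\beta}}.
\]
Let $\m(u)$ be the mean value or the median of $u$; either choice may be fixed throughout. For $M>1$, call a weakly differentiable function $u$ \emph{admissible} if
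\begin{equation}\label{adm}
\int_{\R^n}A(|\nabla u|)\,d\gamma_n\le M\qquad\text{and}\qquad \m(u)=0,
\end{equation}
and put
\[
S(M)=\sup_{u\text{ admissible}}\int_{\R^n}e^{\Lambda(|u|)}\,d\gamma_n .
\]

Cianchi, Musil and Pick \cite{CMP1} proved that $\kappa_\beta$ cannot be increased and that $S(M)<\infty$ for all $M$ if $\beta\le2$. For $\beta>2$ they proved that $S(M)$ is finite for small $M$ and infinite for large $M$. The qualitative result for $\beta=2$ goes back to Talagrand, see \cite{BG}. Quantitative bounds were later obtained in \cite{IR} for $\beta=2$ and in \cite{BBBR} for $\sqrt5-1<\beta<2$.

The work closest to ours is \cite{CMP2}. It shows that, for $\beta\le2$, the supremum is attained and the maximizers depend on one variable. The range $\beta>2$ is excluded there because the threshold for $M$ could not be identified. To our knowledge, the threshold, the behaviour at the threshold and the existence of maximizers have all remained open in this range.

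The threshold can be described as follows. Let $\beta>2$. Put $\omega=\mathbf 1_{(0,\infty)}$ if $\m$ is the median, and $\omega(t)=\gamma_1((-\infty,t))$ if $\m$ is the mean value. For $\lambda>0$ define $f_\lambda\colon\R\to[0,\infty)$ by
\begin{equation}\label{flambda}
\beta f_\lambda(t)^{\beta-1}e^{f_\lambda(t)^\beta}=\sqrt{2\pi}\,\lambda\,\omega(t)\,e^{t^2/2},
\end{equation}
and set
\[
\MM(\lambda)=\int_\R e^{f_\lambda^\beta}\,d\gamma_1,\qquad
\DD(\lambda)=\int_\R\Bigl(\omega(t)f_\lambda(t)-\bigl(t_+^2/2\bigr)^{1/\beta}\Bigr)dt .
\]
By Lemma \ref{L:dom}, these are increasing bijections of $(0,\infty)$ onto $(1,\infty)$ and $\R$, respectively. Let $\lambda_\beta$ be the zero of $\DD$, and define
\[
M_\beta=\MM(\lambda_\beta)\quad\text{if }\beta>2,\qquad M_\beta=\infty\quad\text{if }\beta\le2 .
\]
We write $\approx$ for two-sided bounds up to positive constant factors.

\begin{theorem}[Threshold and existence of maximizers]\label{T1}
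Let $\beta>0$ and $M>1$. If $M<M_\beta$, then $S(M)$ is finite and attained. Every maximizer gives equality in the gradient constraint and has the form
\begin{equation}\label{oned}
u(x)=h(x\cdot\xi)\quad\text{for a.e. }x\in\R^n,
\end{equation}
with $h$ non-decreasing and $|\xi|=1$. If $M\ge M_\beta$, then $\int e^{\Lambda(|u|)}d\gamma_n=\infty$ for some admissible $u$.

Moreover, if $\beta>2$, then $M_\beta=\max_{\lambda>0}\bigl(\MM(\lambda)-\lambda\DD(\lambda)\bigr)$,
\begin{equation}\label{rate}
S(M)\approx(M_\beta-M)^{-\frac{\beta^2+2\beta-4}{(\beta-2)^2}}\qquad\text{as }M\uparrow M_\beta,
\end{equation}
and no maximizer is odd when $M$ is close to $M_\beta$.
\end{theorem}

Following \cite{CMP2}, we also consider augmented integrands. By a \emph{weight} we mean a continuous non-decreasing function $\varphi\colon[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$. Put
\[
S_\varphi(M)=\sup_{u\text{ admissible}}\int_{\R^n}e^{\Lambda(|u|)}\varphi(|u|)\,d\gamma_n .
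\]
For $\beta\le2$, \cite[Theorem 1.2]{CMP2} gives a sufficient condition and a weaker necessary condition for $S_\varphi(M)$ to be finite. We give a characterization for every $\beta$. For $\beta=2$ it involves the functions defined, for large arguments, by
\begin{gather*}
P(\ell)=-\frac{\ell^2}2-\ell x+\frac x2\log\frac x{2e}+\frac{\log^2x}8+\frac{2-\log2}4\log x,\qquad x=\log\frac{\ell}{\sqrt{2\pi}(M-1)},\\
\varrho_M(s)=s^{-1/2}\exp P\bigl(\tfrac12\log(2\sqrt2\,s)\bigr).
\end{gather*}

\begin{theorem}[Exact growth]\label{T2}
Let $\beta>0$ and $M>1$, and let $\varphi$ be a weight. Then $S_\varphi(M)<\infty$ if and only if
\begin{align}
&\varphi_\infty:=\limsup_{s\to\infty}s^{-\theta}\varphi(s)<\infty,\quad\text{where }\theta=\frac{\beta^2}{4-\beta^2},&&\text{for }\beta<2,\label{c1}\\
&\limsup_{R\to\infty}\int_R^{2R}\varphi(s)\varrho_M(s)\,ds<\infty&&\text{for }\beta=2,\label{c2}\\
&\int^\infty s^{\frac{2\beta}{\beta^2-4}}e^{D_M\Lambda'(s)}\varphi(s)\,ds<\infty,\quad\text{where }D_M=\DD(\MM^{-1}(M)),&&\text{for }\beta>2.\label{c3}
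\end{align}
\end{theorem}

For $\beta<2$ and $\varphi(s)=s^\theta$, the integrands are no longer uniformly integrable, and the existence proof of \cite{CMP2} does not apply. Part (i) of the next result covers this case, and is a Gaussian counterpart of the Carleson--Chang theorem.

\begin{theorem}[Maximizers up to the critical growth]\label{T3}
Let $\varphi$ be a weight such that $S_\varphi(M)<\infty$. Then $S_\varphi(M)$ is attained in each of the following cases:
\begin{enumerate}
\item[(i)] $\beta<2$ and $\varphi(s)\ge\varphi_\infty s^\theta$ for large $s$;
\item[(ii)] $\beta=2$ and the upper limit in \eqref{c2} is zero;
\item[(iii)] $\beta>2$.
\end{enumerate}
Every maximizer gives equality in the gradient constraint and has the form \eqref{oned}.

The assumption on $\varphi$ in {\rm(i)} cannot be dropped. For all $\beta<2$ and $M>1$ there is a weight with $s^{-\theta}\varphi(s)\to1$ for which $S_\varphi(M)$ is not attained.
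\end{theorem}

\begin{remark}
For $\beta<2$, the sufficient condition in \cite{CMP2} is $\int^\infty s^{-1-\theta}\varphi(s)\,ds<\infty$, which forces $\varphi_\infty=0$. Case (i) contains all weights with $\varphi_\infty=0$, as well as $s^\theta$, $1+s^\theta$ and $(1+s)^\theta$. For $\beta=2$ we have $\log\varrho_M(s)=-\frac18\log^2s-\frac12\log s\log\log s+O(\log s)$. Unlike the conditions in \cite{CMP2}, the exact condition \eqref{c2} depends on $M$. We do not decide attainment for $\beta=2$ when the upper limit in \eqref{c2} is positive, nor do we address uniqueness up to rotations and sign.
\end{remark}

The three ranges call for different arguments. For $\beta>2$, a single admissible function controls the tails of all the others. For $\beta=2$, we show that the defects in a sharp pointwise bound are summable over scales. For $\beta<2$, the behaviour at infinity is governed by a scale invariant inequality for geometric means. We then exclude concentration by a strict comparison, in the spirit of \cite{CC,Lio}.

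\section{Ehrhard symmetrization and one-dimensional profiles}

Write $\gamma=\gamma_1$, and let $g$ be its density. The letters $c$ and $C$ denote positive constants that may change from line to line. The function $G=e^\Lambda\varphi$ is continuous and strictly increasing. For $t>0$ set
\begin{equation}\label{U}
U(t)=\int_0^t(\tau^2/2)^{1/\beta}d\tau,\quad\text{so that}\quad \Lambda(U(t))=\frac{t^2}2,\quad \Lambda'(U(t))=2^{1/\beta}t^{1-2/\beta}.
\end{equation}
Since $A(y)=e^{y^\beta}$ for large $y$, we have
\begin{equation}\label{Aexp}
1\le A(y)\le e^{y^\beta}\le A(y)-1+C\qquad\text{for }y\ge0 .
\end{equation}

A \emph{profile} is a non-decreasing, locally absolutely continuous function $h\colon\R\to\R$. We set
\[
\EE(h;Z)=\int_Z\bigl(A(h')-1\bigr)d\gamma,\qquad \EE(h)=\EE(h;\R),\qquad J(h)=\int_\R G(|h|)\,d\gamma .
\]
Let $\HH_M$ be the class of profiles with $\EE(h)\le M-1$ and $\m(h)=0$. It is invariant under the reflection $h(t)\mapsto-h(-t)$.

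The inequality in the next theorem goes back to Ehrhard \cite{Ehr}. The full statement is \cite[Proposition 2.1]{CMP2}, applied to $A-1$.

\begin{cited}[P\'olya--Szeg\H o principle]\label{TA}
If $u$ is admissible, then it has the same distribution as a profile $h\in\HH_M$ such that $\int A(h')\,d\gamma\le\int A(|\nabla u|)\,d\gamma_n$. If equality holds, then \eqref{oned} holds for some unit vector $\xi$.
\end{cited}

Thus $S_\varphi(M)=\sup_{\HH_M}J$, and either both suprema are attained or neither is.

\begin{lemma}\label{L:cpt}
Every profile satisfies
\begin{equation}\label{growth}
|h(t)-h(0)|\le C(1+\EE(h))(1+|t|)^{1+2/\beta},
\end{equation}
and $|h(0)|$ is bounded on $\HH_M$. Every sequence in $\HH_M$ has a subsequence $\{h_k\}$ that converges locally uniformly to some $h\in\HH_M$, with $\EE(h;I)\le\liminf\EE(h_k;I)$ for all intervals $I$. Consequently, if
\[
\Theta(R)=\sup_{h\in\HH_M}\int_{|t|>R}G(|h|)\,d\gamma
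\]
is finite for some $R$, then $S_\varphi(M)<\infty$. If $\Theta(R)\to0$ as $R\to\infty$, then $S_\varphi(M)$ is attained.
\end{lemma}

\begin{proof}
Let $w=e^{(h')^\beta-t^2/2}$. Then $\int w\,dt\le C(1+\EE(h))$ by \eqref{Aexp}, and
\[
h'\le(t^2/2+\log_+w)^{1/\beta}\le C(|t|^{2/\beta}+w).
\]
This gives \eqref{growth}. If the median is zero, then $h(0)=0$. If the mean value is zero, we bound $h(0)$ by integrating \eqref{growth}.

Since $A$ is superlinear, the derivatives of functions in $\HH_M$ are equi-integrable on bounded intervals. Hence a subsequence converges locally uniformly, and its derivatives converge weakly in $L^1_{\rm loc}$. Lower semicontinuity follows from the convexity of $A$. The normalization passes to the limit by \eqref{growth} and dominated convergence. The last two assertions follow because $\int_{-R}^RG(|h|)\,d\gamma$ is bounded on $\HH_M$ and continuous under locally uniform convergence.
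\end{proof}

We shall use the following perturbations. A profile $h\in\HH_M$ vanishes somewhere, so there is $t_*\ge0$ with $h(-t_*)\le0\le h(t_*)$. Choose sets $Z_+\subset(t_*,t_*+1)$ and $Z_-\subset(-t_*-1,-t_*)$ of positive measure on which $h'$ is bounded. Let $\zeta_\pm$ be the profiles such that $\zeta_\pm(0)=0$, $\zeta_\pm'$ is a multiple of $\mathbf 1_{Z_\pm}$, and $\int\zeta_\pm\,d\gamma=\pm1$. Then, with $C$ depending on $h$,
\begin{equation}\label{zeta}
h\zeta_\pm\ge0,\qquad \EE(h+d\zeta_\pm)\le\EE(h)+Cd\quad\text{for }0\le d\le1 .
\end{equation}

\begin{lemma}\label{L:rigid}
If $S_\varphi(M)<\infty$, then every maximizer $u$ gives equality in the gradient constraint and has the form \eqref{oned}.
\end{lemma}

\begin{proof}
The profile $h$ given by Theorem \ref{TA} maximizes $J$. If $\EE(h)<M-1$, then $h+d(\zeta_++\zeta_-)$ lies in $\HH_M$ for small $d>0$ and gives a larger value of $J$. Hence $\EE(h)=M-1$, and equality holds in Theorem \ref{TA}.
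\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection*{The case $\beta>2$}

Let $h_\lambda$ be the primitive of $f_\lambda$ with $\m(h_\lambda)=0$. For the median, and on bounded intervals, functions of the type \eqref{flambda} appear as optimizers in \cite[Lemma 3.5]{CMP2}.

By Fubini's theorem, every $h\in\HH_M$ satisfies
\begin{equation}\label{repr}
h(t)=\int_{-\infty}^t\omega h'\,d\tau-\int_t^\infty(1-\omega)h'\,d\tau .
\end{equation}
Equation \eqref{flambda} says that $A'(f_\lambda)g=\lambda\omega$. By strict convexity,
\begin{equation}\label{conv}
\bigl(A(f)-A(f_\lambda)\bigr)g\ge\lambda\omega(f-f_\lambda)\qquad\text{for }f\ge0,
\end{equation}
with equality only where $f=f_\lambda$.

\begin{lemma}\label{L:dom}
Let $\beta>2$. The functions $\MM$ and $\DD$ are increasing bijections of $(0,\infty)$ onto $(1,\infty)$ and $\R$. If $M=\MM(\lambda)$ and $R$ is large, then
\begin{equation}\label{dom}
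\Theta(R)\approx\int_R^\infty G(h_\lambda)\,d\gamma\approx\int_{h_\lambda(R)}^\infty s^{\frac{2\beta}{\beta^2-4}}e^{\DD(\lambda)\Lambda'(s)}\varphi(s)\,ds .
\end{equation}
The constants, and the required size of $R$, are locally uniform in $\lambda$.
\end{lemma}

\begin{proof}
The function $f_\lambda$ is bounded on $(-\infty,0)$. Taking logarithms in \eqref{flambda} gives
\[
f_\lambda(t)^\beta=\frac{t^2}2-\frac{2(\beta-1)}\beta\log t+O(1)\qquad\text{as }t\to\infty,
\]
locally uniformly in $\lambda$. Therefore
\begin{equation}\label{fas}
A(f_\lambda)g\approx t^{\frac2\beta-2},\qquad
U'-f_\lambda=\frac1\beta\Bigl(\frac{t^2}2\Bigr)^{\frac1\beta-1}\Bigl(\frac{2(\beta-1)}\beta\log t+O(1)\Bigr).
\end{equation}
Both functions are integrable near infinity because $\beta>2$, so $\MM$ and $\DD$ are finite. Where $\omega>0$, the value $f_\lambda(t)$ increases continuously and strictly from $0$ to $\infty$ with $\lambda$. The first assertion follows by monotone convergence.

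Let $h\in\HH_M$. By \eqref{repr}, \eqref{conv} and the inequality $\int A(h')\,d\gamma\le\int A(f_\lambda)\,d\gamma$, for large $t$ we have
\[
\lambda\bigl(h(t)-h_\lambda(t)\bigr)\le\int_t^\infty A(f_\lambda)\,d\gamma+\lambda\int_t^\infty(1-\omega)f_\lambda\,d\tau\le Ct^{\frac2\beta-1}.
\]
Since $h_\lambda'\approx t^{2/\beta}$ and $h(t)\ge h(0)\ge-C$, it follows that
\[
|h(t)|\le h_\lambda(t+C/t)\qquad\text{for large }t .
\]
The substitution $t\mapsto t+C/t$ changes $g(t)\,dt$ by a bounded factor. Together with reflection and the fact that $h_\lambda\in\HH_M$, this proves the first equivalence in \eqref{dom}.

Next let $s=h_\lambda(t)$ and $D=\DD(\lambda)$. By \eqref{repr} and \eqref{fas},
\begin{equation}\label{has}
s-D-U(t)=\int_t^\infty(U'-f_\lambda)\,d\tau=2^{-\frac1\beta}t^{\frac2\beta-1}\Bigl(\frac{4(\beta-1)}{\beta(\beta-2)}\log t+O(1)\Bigr).
\end{equation}
As $\Lambda''$ is bounded near infinity, \eqref{U} yields
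\[
\Lambda(s)=\Lambda(s-D)+D\Lambda'(s)+O(1)=\frac{t^2}2+\frac{4(\beta-1)}{\beta(\beta-2)}\log t+D\Lambda'(s)+O(1).
\]
Since $ds\approx t^{2/\beta}dt$, we obtain $e^{\Lambda(s)}g(t)\,dt\approx t^{2/(\beta-2)}e^{D\Lambda'(s)}ds$. Finally $t\approx s^{\beta/(\beta+2)}$, which gives the second equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for $\beta>2$]
Combine Lemmas \ref{L:cpt} and \ref{L:dom}.
\end{proof}

\subsection*{The case $\beta<2$}

Set
\[
\alpha=\frac2\beta-1>0,\qquad q=1+\frac1\alpha,\qquad\delta=\frac{\alpha}{2(\alpha+2)} .
\]
Then $U(t)$ is a multiple of $t^{\alpha+2}$, and $U(t)^\theta$ is a multiple of $t^{1/\alpha}$. For a positive function $w\in L^1(0,\infty)$ define
\[
\|w\|=g(0)\int_0^\infty w\,dt,\qquad \LL w(t)=(\alpha+1)\,t^{-\alpha}\int_0^t\tau^{\alpha-1}\log w(\tau)\,d\tau .
\]
We need a sharp inequality of P\'olya--Knopp type. We obtain it from the following theorem by P\'olya's limiting argument, for which see \cite{PS}.

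\begin{cited}[Bliss \cite{Bli}]\label{TB}
Let $r,q>1$. Among non-zero functions $0\le f\in L^r(0,\infty)$, the quotient
\[
\int_0^\infty x^{q-1}\Bigl(\frac1x\int_0^xf\Bigr)^{qr}dx\Big/\Bigl(\int_0^\infty f^r\,dx\Bigr)^q
\]
is maximized by $f(x)=(1+ax^{q-1})^{-q/(q-1)}$, for any $a>0$.
\end{cited}

\begin{lemma}\label{L:model}
There is a constant $K=K(\beta)>0$ such that
\[
g(0)\int_0^\infty U^\theta e^{\LL w}\,dt\le K\|w\|^q ,
\]
with equality for all positive multiples of $t^{\alpha-1}e^{-t/T}$, $T>0$.
\end{lemma}

\begin{proof}
Put $x=t^\alpha$ and $w(t)\,dt=W(x)\,dx$. The left-hand side becomes a constant multiple of
\[
Q(W)=\int_0^\infty x^{q-1}\exp\Bigl(\frac qx\int_0^x\log W\Bigr)dx .
\]
Apply Jensen's inequality and Theorem \ref{TB} to $W^{1/r}$, choosing $a=(q-1)/(qr)$. For the maximizer $f$ in that theorem, both $f^r$ and $(\frac1x\int_0^xf)^{qr}$ equal $W_a=(1+ax^{q-1})^{-1/a}$. Thus
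\[
\frac{Q(W)}{(\int W\,dx)^q}\le\frac{\int x^{q-1}W_a\,dx}{(\int W_a\,dx)^q}.
\]
As $r\to\infty$, $W_a$ decreases to $W_0=e^{-x^{q-1}}=e^{-t}$, and $Q(W_0)=\int x^{q-1}W_0\,dx$. So $W_0$ maximizes the quotient on the left. This quotient is invariant under dilations and under multiplication by constants.
\end{proof}

\begin{lemma}\label{L:tail}
Let $\beta<2$, $\varphi_\infty<\infty$, $N\ge1$ and $C_0>0$. Then, as $R\to\infty$,
\[
\int_{|t|>R}G(|h|)\,d\gamma\le\bigl(\varphi_\infty K+o(1)\bigr)\Bigl(\EE\bigl(h;\{|t|>R^\delta\}\bigr)+R^{-N}\Bigr)^q,
\]
uniformly over all profiles with $|h(0)|+\EE(h)\le C_0$.
\end{lemma}

\begin{proof}
Let $\rho=R^\delta$, and for $\tau>0$ put
\[
w(\tau)=\bigl(A(h'(\tau))-1\bigr)e^{-\tau^2/2}\mathbf 1_{(\rho,\infty)}(\tau)+(R+\tau)^{-N-1}.
\]
Then $\|w\|\le\EE(h;(\rho,\infty))+\frac12R^{-N}$. If $R$ is large and $\tau>\rho$, then $\log w\ge-C\log\tau\ge-\tau^2/4$, and $(h')^\beta\le\tau^2/2+\log w$ by \eqref{Aexp}. We claim that for such $\tau$
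\begin{equation}\label{taylor}
h'\le U'+\frac{2^{1-1/\beta}}\beta\,\tau^{\alpha-1}\log w+C\tau^{\alpha-3}\log^2\tau+C(1+\tau^{\alpha-3})w .
\end{equation}
If $\log w\le\tau^2/4$, this follows from Taylor's formula and the bound $\log^2w\le C(\log^2\tau+w)$. Otherwise $h'\le(3\log w)^{1/\beta}\le Cw$, and all terms on the right are positive.

Integrate \eqref{taylor} over $(\rho,t)$, where $t\ge R$. The last two terms contribute $o(t^\alpha)$. Moreover $|h(\rho)|\le CR^{\alpha/2}$ by \eqref{growth}, and $\int_0^\rho\tau^{\alpha-1}|\log w|\,d\tau\le C\rho^\alpha\log R$. Hence
\[
h(t)\le U(t)+2^{-1/\beta}t^\alpha\bigl(\LL w(t)+o(1)\bigr),
\]
uniformly in $h$ and $t\ge R$. On $(0,t)$ we have $-C\log t\le\log w\le w\mathbf 1_{(\rho,\infty)}$, so $|\LL w(t)|\le C\log t$. The right-hand side above is therefore $(1+o(1))U(t)$, and it also bounds $|h(t)|$. The concavity of $\Lambda$, \eqref{U} and the monotonicity of $\varphi$ now give
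\[
\Lambda(|h(t)|)\le\frac{t^2}2+\LL w(t)+o(1),\qquad\varphi(|h(t)|)\le(\varphi_\infty+o(1))U(t)^\theta .
\]
By Lemma \ref{L:model}, $\int_R^\infty G(|h|)\,d\gamma\le(\varphi_\infty K+o(1))\|w\|^q$. Add the reflected estimate and use $x^q+y^q\le(x+y)^q$.
\end{proof}

The next lemma provides profiles that escape to infinity and nearly give equality in Lemma \ref{L:tail}. Compared with the extremals in Lemma \ref{L:model}, they save more in the constraint than they lose in the functional. For large $T$ and $\nu>0$ put
\begin{equation}\label{Reta}
R=T^{\frac1{\alpha+1}},\quad \eta=T^{-\alpha}\log^2T\int_{\log T}^Tt^{\alpha-3}dt,\quad w(t)=\frac{\nu\,t^{\alpha-1}e^{-t/T}}{g(0)\Gamma(\alpha)T^\alpha}.
\end{equation}
Thus $\|w\|=\nu$, and $\eta\to0$ as $T\to\infty$. Integrating only over $(T/2,T)$ or $(\log T,2\log T)$ shows that
\begin{equation}\label{etalow}
\eta\ge cT^{-2}\log^2T\qquad\text{and}\qquad\eta\ge cT^{-\alpha}\log^\alpha T .
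\end{equation}

\begin{lemma}\label{L:bubble}
Let $\beta<2$, and let $\nu$ range over a compact subset of $(0,\infty)$. For large $T$ there is a $C^1$ profile $b$ that vanishes on $(-\infty,\sqrt{\log T}\,]$, with $b$ and $b'$ continuous in $\nu$, such that, uniformly in $\nu$ as $T\to\infty$,
\begin{gather}
(A(b')-1)g\le Cw\ \text{ on }(0,\infty),\qquad\EE(b)\le\nu-c\eta,\qquad\int_\R b\,d\gamma=o(\eta),\label{b1}\\
b\ge U/2\quad\text{and}\quad e^{\Lambda(b)}U^\theta g\approx\frac tT\,w\qquad\text{on }[R,\infty),\label{b2}\\
\int_R^\infty e^{\Lambda(b)}b^\theta\,d\gamma\ge K\nu^q-o(\eta).\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
Let $L=\LL w$. For a bounded constant $c_\nu$,
\begin{equation}\label{Lform}
L(t)=c_\nu-(\alpha+1)\log T+\Bigl(\alpha-\frac1\alpha\Bigr)\log t-\frac tT .
\end{equation}
Hence $U^\theta e^L\approx(t/T)w$. For large $T$ we also have $-C(\log T+t/T)\le L<0$ on $[1,\infty)$. Differentiating $t^\alpha L$ gives
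\begin{equation}\label{Lode}
\log w=\Bigl(1-\frac\beta2\Bigr)L+\frac\beta2\,tL' .
\end{equation}

Fix $t_1\ge1$, independent of $T$, such that $t+L'>0$ for $t\ge t_1$. For large $T$, the increasing function $X=t^2+2L$ on $(t_1,\infty)$ has a unique zero $\sigma$, and $\sigma^2/2=(\alpha+1+o(1))\log T$. Define
\[
b=0\ \text{ on }(-\infty,\sigma],\qquad b=U\bigl(\sqrt X\bigr)\ \text{ on }(\sigma,\infty).
\]
On $(\sigma,\infty)$ we have $e^{\Lambda(b)}g=g(0)e^L$ and $b=U\cdot(1+2L/t^2)^{1+\alpha/2}$. This gives \eqref{b2}. Also
\[
\int b\,d\gamma\le\int_\sigma^\infty U\,d\gamma=T^{-\alpha-1+o(1)}=o(\eta).
\]

Put $Y=(t+L')^2$. Then $(b')^\beta=\frac12X^{1-\beta/2}Y^{\beta/2}$ on $(\sigma,\infty)$. We use the arithmetic-geometric mean inequality in the form
\[
X^{1-\frac\beta2}Y^{\frac\beta2}\le\Bigl(1-\frac\beta2\Bigr)X+\frac\beta2Y-c\,\frac{(Y-X)^2}{X+Y},
\]
which follows from homogeneity and a Taylor expansion at $X=Y$. For $\sigma<t\le T$, formula \eqref{Lform} gives
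\[
Y-X\ge2(tL'-L)\ge2\log T-C,\qquad X+Y\le Ct^2 .
\]
Furthermore $|L'|\le C/\min\{t,T\}$. By \eqref{Lode},
\[
(b')^\beta-\frac{t^2}2-\log w\le\frac\beta4(L')^2-c\,\frac{(Y-X)^2}{X+Y}\le
\begin{cases}-c\,t^{-2}\log^2T&\text{if }\sigma<t\le T,\\ CT^{-2}&\text{if }t>T.\end{cases}
\]
Hence $(A(b')-1)g\le Cw$, and
\[
\EE(b)\le\nu-c\log^2T\int_{\log T}^Tt^{-2}w\,dt+CT^{-2}\le\nu-c\eta .
\]

Finally, $b^\theta\ge U^\theta(1-C|L|/t^2)$ on $[R,\infty)$. By the equality case of Lemma \ref{L:model},
\begin{align*}
K\nu^q-\int_R^\infty e^{\Lambda(b)}b^\theta d\gamma
&\le C\int_0^R\frac tT\,w\,dt+C\int_R^\infty\frac tT\,w\,\frac{\log T+t/T}{t^2}\,dt\\
&\le CT^{-\alpha}+\frac{C\eta}{\log T}+\frac{C\log T}{T^2}.
\end{align*}
This is $o(\eta)$ by \eqref{etalow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for $\beta<2$]
Condition \eqref{c1} is sufficient by Lemmas \ref{L:cpt} and \ref{L:tail}. Conversely, take $b$ from Lemma \ref{L:bubble} with $\nu=M-1$, and let $\zeta_-$ be associated with the zero profile. Put $d=0$ for the median and $d=\int b\,d\gamma$ for the mean value. By \eqref{zeta} and \eqref{b1}, $b+d\zeta_-\in\HH_M$ for large $T$. Hence, by \eqref{b2},
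\[
S_\varphi(M)\ge\int_T^{2T}G(b)\,d\gamma\ge c\,U(T)^{-\theta}\varphi\bigl(U(T)/2\bigr),
\]
so \eqref{c1} is necessary.
\end{proof}

\subsection*{The case $\beta=2$}

Here $\Lambda(s)=\sqrt2\,s$. Put $M_0=\sqrt{2\pi}(M-1)$ and
\[
H(t)=\frac1{\sqrt2}\Bigl(\frac{t^2}2+P(\log t)\Bigr).
\]
For $\sigma\ge2$ and $\tau\ge0$, let $y_\sigma(\tau)>0$ solve $ye^{y^2/2}=e^{(\tau^2-\sigma^2)/2}$. The next lemma carries the type of expansion found in \cite[Lemma 3.7]{CMP2} up to a bounded error.

\begin{lemma}\label{L:exp2}
For large $T$ there is $\sigma=\sigma(T)$, with $e^{\sigma^2/2}\approx\log T$, such that
\begin{equation}\label{mass2}
\int_0^T\bigl(e^{y_\sigma^2/2}-1\bigr)e^{-\tau^2/2}d\tau=M_0 .
\end{equation}
Moreover, $\int_0^ty_\sigma\,d\tau=\sqrt2H(t)+O(1)$, uniformly for $T/2\le t\le T$.
\end{lemma}

\begin{proof}
Let $k_\sigma=(1-e^{-y_\sigma^2/2})/y_\sigma$, so that the integrand in \eqref{mass2} is $e^{-\sigma^2/2}k_\sigma$. Since $k_\sigma\le y_\sigma\le e^{(\tau^2-\sigma^2)/2}$, the range $\tau^2\le\sigma^2+4$ contributes $O(1)$ to the integrals of $k_\sigma$ and $y_\sigma$. Elsewhere put $v=\sqrt{\tau^2-\sigma^2}\ge2$. Then $y_\sigma^2+2\log y_\sigma=v^2$, whence
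\begin{equation}\label{yas}
y_\sigma=v-\frac{\log v}v+O(v^{-2}),\qquad k_\sigma=\frac1v+O(v^{-2}).
\end{equation}
Let $t\ge\sigma^2$ and $V=\sqrt{t^2-\sigma^2}$. As $d\tau=v(v^2+\sigma^2)^{-1/2}dv$, we get $\int_0^tk_\sigma\,d\tau=\log(t/\sigma)+O(1)$ and
\begin{equation}\label{inty}
\begin{split}
\int_0^ty_\sigma\,d\tau&=\int_0^V\frac{v^2-\log v}{\sqrt{v^2+\sigma^2}}\,dv+O(1)\\
&=\frac{t^2}2-\frac{\sigma^2}4-\frac{\sigma^2}2\log\frac{2t}\sigma-\log\sigma\log\frac{2t}\sigma-\frac12\log^2\frac t\sigma+O(1).
\end{split}
\end{equation}
By the intermediate value theorem, \eqref{mass2} has a solution with $|\sigma^2/2-\log(M_0^{-1}\log T)|\le1$.

Now let $T/2\le t\le T$, $\ell=\log t$ and $x=\log(\ell/M_0)$. Then $M_0e^{\sigma^2/2}=\ell-\log\sigma+O(1)$, so
\[
\frac{\sigma^2}2=x-\frac{\log\sigma+O(1)}\ell .
\]
Substituting in \eqref{inty} gives
\[
\int_0^ty_\sigma\,d\tau=\frac{t^2}2-\frac{\ell^2}2-\ell x+\frac x2\log\frac x{2e}+\frac18\log^2(2x)+\frac{1-\log2}2\log x+O(1),
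\]
which equals $t^2/2+P(\ell)+O(1)$.
\end{proof}

\begin{lemma}\label{L:sum}
Let $\beta=2$. There are $j_0$ and $C$ such that
\[
\sum_{j\ge j_0}\ \sup_{e^j\le t\le e^{j+1}}e^{\sqrt2(h(t)-H(t))}\le C\qquad\text{for all }h\in\HH_M .
\]
\end{lemma}

\begin{proof}
Put $y=\sqrt2h'$, $w=e^{(y^2-\tau^2)/2}$ and $r(a)=\int_{e^a}^\infty w\,d\tau$. Then $\int_0^\infty(w-e^{-\tau^2/2})\,d\tau\le M_0$, and in particular $r\le C$.

Fix $t\in[e^j,e^{j+1}]$ with $j$ large. Let $\sigma=\sigma(t)$, $\lambda=e^{-\sigma^2/2}\approx1/j$ and $w_\sigma=e^{(y_\sigma^2-\tau^2)/2}=\lambda/y_\sigma$. By the convexity of $e^{y^2/2}$,
\[
B:=y_\sigma-y+\frac{w-w_\sigma}\lambda\ge0 .
\]
For $e^{j/2}\le\tau\le t$, formula \eqref{yas} gives
\[
y_\sigma-\frac{w_\sigma}\lambda=\tau+\frac{\log(\lambda/\tau)-1}\tau+O(\tau^{-2}),
\]
while $y=\sqrt{\tau^2+2\log w}\le\tau+\tau^{-1}\log w$. In this range, therefore,
\[
B\ge\frac1\tau\,\psi\Bigl(\frac{\tau w}\lambda\Bigr)-\frac C{\tau^2},\qquad\text{where }\psi(z)=z-1-\log z\ge0 .
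\]
By \eqref{mass2}, $\int_0^t(w-w_\sigma)\,d\tau\le-\int_t^\infty(w-e^{-\tau^2/2})\,d\tau$. Integrating $B$ over $(0,t)$ and using Lemma \ref{L:exp2}, we obtain
\begin{equation}\label{defect}
\sqrt2\bigl(H(t)-h(t)\bigr)\ge\int_{e^{j/2}}^t\psi\Bigl(\frac{\tau w}\lambda\Bigr)\frac{d\tau}\tau+\frac1\lambda\int_t^\infty w\,d\tau-C .
\end{equation}

Split the first integral at $e^{j-1}$ and $e^j$. On the first two pieces use Jensen's inequality for the measure $d\tau/\tau$, noting that $j/2-1\ge1$. On the third use $\psi(z)\ge z/2-1$. The right-hand side of \eqref{defect} is then at least
\[
\psi\Bigl(\frac{r(j/2)-r(j-1)}{\lambda(j/2-1)}\Bigr)+\psi\Bigl(\frac{r(j-1)-r(j)}\lambda\Bigr)+\frac{r(j)}{2\lambda}-C .
\]
Since $e^{-\psi(z)}=ze^{1-z}$, it follows that
\[
e^{\sqrt2(h(t)-H(t))}\le C\bigl(r(j/2)-r(j)\bigr)\,j\,\bigl(r(j-1)-r(j)\bigr)e^{-cj\,r(j-1)} .
\]
For $2^k\le j<2^{k+1}$ this is at most
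\[
C\bigl(r(2^{k-1})-r(2^{k+1})\bigr)\int_{r(j)}^{r(j-1)}2^ke^{-c2^kz}\,dz .
\]
The sum over these $j$ is at most $C(r(2^{k-1})-r(2^{k+1}))$, and the sum over $k$ telescopes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for $\beta=2$]
Fix $a\in\R$ and let $s=H(t)+a$. Then $\log t=\frac12\log(2\sqrt2\,s)+O(t^{-2}\log^2t)$ and $ds\approx t\,dt$. Since $P'(\ell)=O(\ell)$,
\begin{equation}\label{cov}
e^{\sqrt2H(t)}\varphi(H(t)+a)\,d\gamma(t)\approx\varphi(s)\varrho_M(s)\,ds\qquad\text{for large }t .
\end{equation}

By Lemma \ref{L:sum}, $h\le H+C$ for large $t$, uniformly in $h\in\HH_M$. Hence
\[
G(|h|)\le C+e^{\sqrt2(h-H)}e^{\sqrt2H}\varphi(H+C),
\]
where the constant term accounts for points at which $h<0$. We have $H(e^{j+1})/H(e^j)\to e^2$. So Lemma \ref{L:sum}, \eqref{cov} and reflection give, for large $j$,
\begin{equation}\label{Theta2}
\Theta(e^j)\le C\gamma\bigl((e^j,\infty)\bigr)+C\sup_{R\ge H(e^j)}\int_R^{2R}\varphi\varrho_M\,ds .
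\end{equation}
Thus \eqref{c2} is sufficient.

Conversely, let $\sqrt2h'=y_{\sigma(T)}\mathbf 1_{(0,T)}$ and $\m(h)=0$. By Lemmas \ref{L:exp2} and \ref{L:cpt}, $h\in\HH_M$ and $h\ge H-C$ on $[T/2,T]$. Since $H(T)/H(T/2)\to4$, formula \eqref{cov} shows that $J(h)\ge c\int_R^{2R}\varphi\varrho_M\,ds$ with $R=H(T/2)-C$. Hence \eqref{c2} is necessary.
\end{proof}

\section{Proof of Theorem \ref{T3}}

The main step is the following comparison with the level reached by concentration at infinity.

\begin{lemma}\label{L:glue}
Let $\beta<2$ and $s^{-\theta}\varphi(s)\to1$. Let $h\in\HH_M$ and $\mu=M-1-\EE(h)$. Then
\begin{equation}\label{glue}
S_\varphi(M)\ge J(h)+K\mu^q .
\end{equation}
The inequality is strict if $\mu>0$ and $\varphi(s)\ge s^\theta$ for large $s$.
\end{lemma}

\begin{proof}
By Theorem \ref{T2}, $J(h)\le S_\varphi(M)<\infty$. We may assume that $\mu>0$. Let $t_*$ and $\zeta_-$ be associated with $h$ as in \eqref{zeta}. For $\nu\in[\mu,2\mu]$ and large $T$, take $R,\eta,w$ from \eqref{Reta} and $b$ from Lemma \ref{L:bubble}. All estimates below are uniform in $\nu$.

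Define two profiles by
\[
(\tilde h,k)=(h,0)\ \text{ on }(-\infty,t_*),\qquad(\tilde h,k)=(\max\{h,b\},\min\{h,b\})\ \text{ on }[t_*,\infty).
\]
Set $\varepsilon=\EE(k)$, so that $\EE(\tilde h)=\EE(h)+\EE(b)-\varepsilon$. Let $d=\m(\tilde h)$ and $\hat h=\tilde h+d\zeta_-$. Then $0\le d\le\int b\,d\gamma$, $\m(\hat h)=0$ and $|\hat h|\ge|h|$. By \eqref{zeta} and \eqref{b1},
\begin{equation}\label{gE}
\EE(\hat h)\le M-1+\nu-\mu-\varepsilon-c\eta .
\end{equation}
Since $G(\hat h)+G(k)=G(h)+G(b)$ on $[R,\infty)$,
\begin{equation}\label{gJ}
J(\hat h)\ge J(h)+\int_R^\infty G(b)\,d\gamma-\int_R^\infty G(k)\,d\gamma .
\end{equation}
For $\nu=\mu$, \eqref{gE} shows that $\hat h\in\HH_M$. The last integral in \eqref{gJ} is at most $\int_R^\infty G(h)\,d\gamma$, which tends to zero. Letting $T\to\infty$ and using \eqref{b2} and \eqref{b3}, we obtain \eqref{glue}.

Now assume that $\varphi(s)\ge s^\theta$ for large $s$. We first show that $\varepsilon\to0$ as $T\to\infty$. Fix $a\in(0,1)$. By \eqref{b2}, $w\le Ca^{-1}G(b)g$ on $[aT,\infty)$ for large $T$. Considering the sets $\{h\le b\}$ and $\{b<h\}$ separately and using \eqref{b1}, we find
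\[
\varepsilon\le\EE\bigl(h;(\sqrt{\log T},\infty)\bigr)+C\int_0^{aT}w\,dt+\frac Ca\int_{aT}^\infty G(h)\,d\gamma\le Ca^\alpha+o(1).
\]
As $a$ is arbitrary, $\varepsilon\to0$.

Apply Lemma \ref{L:tail} to $k$ with $N=2(\alpha+1)$, so that $R^{-N}=T^{-2}=o(\eta)$. Together with \eqref{gJ} and \eqref{b3}, this gives
\begin{equation}\label{gJ2}
J(\hat h)\ge J(h)+K\nu^q-C\varepsilon^q-o(\eta).
\end{equation}
Suppose that equality holds in \eqref{glue}. For $\nu=2\mu$ and large $T$, \eqref{gJ2} gives $J(\hat h)>S_\varphi(M)$, and so $\EE(\hat h)>M-1$. For $\nu=\mu$ we have $\EE(\hat h)<M-1$.

For fixed $T$, the quantity $\EE(\hat h)$ is continuous in $\nu$. Indeed, $h'=b'$ a.e.\ on $\{h=b\}$, so $\hat h'$ converges a.e.\ along any convergent sequence of values of $\nu$. Dominated convergence then applies by \eqref{b1}. Hence $\EE(\hat h)=M-1$ for some $\nu\in(\mu,2\mu)$.

For this $\nu$, \eqref{gE} gives $\nu\ge\mu+\varepsilon+c\eta$. Then \eqref{gJ2} yields
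\[
S_\varphi(M)\ge J(\hat h)\ge S_\varphi(M)+Kq\mu^{q-1}(\varepsilon+c\eta)-C\varepsilon^q-o(\eta).
\]
This is impossible for large $T$, since $q>1$ and $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The description of the maximizers is Lemma \ref{L:rigid}.

\emph{Existence.} We have $\Theta(R)\to0$ in case (iii) by \eqref{dom}, in case (ii) by \eqref{Theta2}, and in case (i) with $\varphi_\infty=0$ by Lemma \ref{L:tail}. In these cases Lemma \ref{L:cpt} provides a maximizer.

In the remaining case we may normalize $\varphi_\infty=1$, and then $s^{-\theta}\varphi(s)\to1$. Let $\{h_k\}\subset\HH_M$ be a maximizing sequence that converges to $h$ as in Lemma \ref{L:cpt}. Lemma \ref{L:tail} and lower semicontinuity give
\[
S_\varphi(M)\le\int_{-R}^RG(|h|)\,d\gamma+(K+o(1))\bigl(M-1-\EE(h;(-R^\delta,R^\delta))+R^{-1}\bigr)^q
\]
as $R\to\infty$. Thus $S_\varphi(M)\le J(h)+K\mu^q$, where $\mu=M-1-\EE(h)$. Lemma \ref{L:glue} forces $\mu=0$, and so $h$ is a maximizer.

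\emph{Non-existence.} Let $\beta<2$ and $\varphi(s)=s^\theta\chi(s)$, where $\chi$ is strictly increasing and $1$-Lipschitz, with $\chi(0)=0$ and $\chi(s)\to1$ as $s\to\infty$. Write $G=\chi G_0$, where $G_0(s)=e^{\Lambda(s)}s^\theta$. Then $|G'|\le G_0+sG_0'\le Ce^{2\Lambda}$. All constants and error terms below are independent of $\chi$ and of $h\in\HH_M$.

Put $R_i=2^{\delta^{-i}}$, so that $R_i^\delta=R_{i-1}$, and let
\[
a_i=\int_{R_i<|t|\le R_{i+1}}G_0(|h|)\,d\gamma .
\]
By Lemma \ref{L:cpt} there are numbers $s_i\uparrow\infty$, independent of $h$, with $|h|\le s_i$ on $[-R_{i+1},R_{i+1}]$. Let $h^{(i)}$ be the profile that agrees with $h$ on $[-R_i,R_i]$ and is constant on each remaining half-line. Lemma \ref{L:tail}, applied to $h^{(i+1)}$ and the weight $s^\theta$, gives
\[
a_i^{1/q}\le C\,\EE\bigl(h;\{R_{i-1}<|t|<R_{i+1}\}\bigr)+CR_i^{-1}
\]
for large $i$. Hence $\sum a_i^{1/q}\le C$ and $\sum a_i\le C$.

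Given a large $i$, choose $j\in[i/2,i]$ with $a_{j-2}+a_{j-1}\le C/i$. Let $d=\m(h^{(j-1)})$ and $\bar h=h^{(j-1)}-d\in\HH_M$. By \eqref{growth}, $|d|\le e^{-R_{j-1}^2/3}$, and $\Lambda(|h|+1)\le CR_{j-2}^2$ on $[-R_{j-2},R_{j-2}]$. The bound for $G'$ therefore gives
\[
J(\bar h)\ge\int_{|t|\le R_{j-2}}G(|h|)\,d\gamma-o(1)\qquad\text{as }i\to\infty .
\]
By Lemma \ref{L:tail},
\[
K\bigl(M-1-\EE(\bar h)\bigr)^q\ge K\,\EE\bigl(h;\{|t|>R_{j-1}\}\bigr)^q\ge\int_{|t|>R_j}G_0(|h|)\,d\gamma-o(1).
\]
Add these two estimates and apply \eqref{glue} to $\bar h$. We obtain
\begin{equation}\label{non}
S_\varphi(M)\ge J(h)+\bigl(1-\chi(s_i)\bigr)a_i-\varepsilon_i\qquad\text{for large }i,
\end{equation}
where $\varepsilon_i\downarrow0$ is a positive sequence independent of $h$ and $\chi$.

Fix a large $i_0$. Let $\chi$ increase so slowly that $\chi(s_{i_0})\le\varepsilon_{i_0}$ and $\chi(s_i)\le1-\sqrt{\varepsilon_i}$ for $i\ge i_0$. If $h$ were a maximizer, \eqref{non} would give $a_i\le\sqrt{\varepsilon_{i_0}}$ for all $i\ge i_0$. Then
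\[
S_\varphi(M)=J(h)\le C\chi(s_{i_0})+\sum_{i\ge i_0}a_i\le C\varepsilon_{i_0}+C\varepsilon_{i_0}^{\frac{q-1}{2q}} .
\]
But \eqref{glue}, applied to the zero profile, gives $S_\varphi(M)\ge K(M-1)^q$. This is a contradiction if $i_0$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\varphi=1$. For $\beta\le2$, Theorems \ref{T2} and \ref{T3} apply for every $M$, and we recover \cite[Theorem 1.1]{CMP2}.

Let $\beta>2$ and $M=\MM(\lambda)$. Since $\Lambda'(s)$ is a positive multiple of $s^{(\beta-2)/(\beta+2)}$, condition \eqref{c3} holds exactly when $\DD(\lambda)<0$, that is, when $M<M_\beta$. In this case Theorem \ref{T3} gives the existence and the form of the maximizers. If $M\ge M_\beta$, then \eqref{dom} shows that the integral diverges for the admissible function $h_\lambda(x_1)$.

Integrate \eqref{conv} with $f=f_{\lambda_\beta}$, and then with the roles of $\lambda$ and $\lambda_\beta$ exchanged. This gives
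\[
-\lambda\DD(\lambda)\le M_\beta-\MM(\lambda)\le-\lambda_\beta\DD(\lambda).
\]
The first inequality is an equality at $\lambda=\lambda_\beta$, which proves the formula for $M_\beta$. Together the two inequalities show that $|\DD(\lambda)|\approx M_\beta-M$ as $M\uparrow M_\beta$. By Lemmas \ref{L:cpt} and \ref{L:dom}, and by scaling,
\[
S(M)\approx\int_1^\infty s^{\frac{2\beta}{\beta^2-4}}e^{-|\DD(\lambda)|\Lambda'(s)}ds\approx|\DD(\lambda)|^{-\left(\frac{2\beta}{\beta^2-4}+1\right)\frac{\beta+2}{\beta-2}},
\]
and \eqref{rate} follows.

It remains to exclude odd maximizers. Let $M_\beta^{\rm med}$ and $S^{\rm med}$ be the threshold and the supremum for the median. Let $h^*$ be the odd profile that agrees on $[0,\infty)$ with the function $h_{\lambda_\beta}$ of the median problem. Then $\int A((h^*)')\,d\gamma=2M_\beta^{\rm med}-1$. For either normalization, $\m(h^*)=0$, and $h^*(t)-h_{\lambda_\beta}(t)\to0$ as $t\to\infty$ by \eqref{has}.

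Integrate \eqref{conv} with $f=(h^*)'$ and $\lambda=\lambda_\beta$. By \eqref{repr}, the integral of the right-hand side is zero. The inequality is strict near $-\infty$, where $(h^*)'$ is unbounded and $f_{\lambda_\beta}$ is bounded. Hence $M':=(M_\beta+1)/2<M_\beta^{\rm med}$.

If $M<M_\beta$ and $h\in\HH_M$ is odd, then $\max\{h,0\}$ has median zero and $\EE(\max\{h,0\})\le M'-1$. Thus $J(h)\le2S^{\rm med}(M')<\infty$. By \eqref{rate}, $h$ is not a maximizer when $M$ is close to $M_\beta$.
\end{proof}

\end{document}
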